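\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nd}{\operatorname{nd}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Divisorial Zariski decomposition of pseudoeffective classes]{Divisorial Zariski decomposition of pseudoeffective classes and a sharp comparison of non-pluripolar masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nezza, Floris and Trapani showed that the volume recognizes the divisorial Zariski decomposition of a big class on a compact K\"ahler manifold. We extend their criterion to all pseudoeffective classes, using the positive product of any one degree between $1$ and the numerical dimension, and we make it quantitative with optimal exponent and constant. Both results come from a sharp inequality between mixed non-pluripolar masses of arbitrary closed positive $(1,1)$-currents.
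\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Zariski's decomposition of a divisor on a surface has a counterpart in every dimension, due to Nakayama \cite{N} for divisors and to Boucksom \cite{Bou} for $(1,1)$-classes. On a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$, it writes a pseudoeffective class as
$$\alpha=Z(\alpha)+\{N(\alpha)\},$$
with $Z(\alpha)$ modified nef and $N(\alpha)$ an effective real divisor. Suppose that $\alpha=\alpha_1+\alpha_2$ with $\alpha_1$ modified nef and $\alpha_2$ pseudoeffective. For $\alpha$ \emph{big}, Di Nezza, Floris and Trapani \cite{DFT} proved that $\alpha_1=Z(\alpha)$ exactly when $\vol(\alpha_1)=\vol(\alpha)$. Algebraic versions appear in \cite{FL,FKL}.

In this paper we remove the bigness assumption, and we determine how far $\alpha_1$ can be from $Z(\alpha)$ when the volumes differ. In terms of positive products, put
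$$\vol_k(\alpha):=\langle\alpha^k\rangle\cdot\{\omega\}^{n-k},\qquad \nd(\alpha):=\max\{k:\vol_k(\alpha)>0\}.$$
Thus $\vol_n=\vol$, and $\nd$ is the numerical dimension of \cite{BDPP}. We write $\beta\le\alpha$ if $\alpha-\beta$ is pseudoeffective, and $\|\xi\|:=\xi\cdot\{\omega\}^{n-1}$ for $\xi\ge0$.

\begin{thmM}
Let $\alpha=\alpha_1+\alpha_2\in H^{1,1}(X,\R)$, with $\alpha_1$ modified nef and $\alpha_2$ pseudoeffective. Fix $1\le k\le\nd(\alpha)$ and set $\Delta:=1-\vol_k(\alpha_1)/\vol_k(\alpha)$.
\begin{itemize}
\item[(i)] The sum $\alpha_1+\alpha_2$ is the divisorial Zariski decomposition of $\alpha$ if and only if $\vol_k(\alpha_1)=\vol_k(\alpha)$.
\item[(ii)] In all cases $\alpha_1\le Z(\alpha)$ and $\|Z(\alpha)-\alpha_1\|\le\Delta^{1/k}\,\|Z(\alpha)\|$.
\item[(iii)] If $k=\nd(\alpha)$, then $\Delta$ is independent of $\omega$ and
$$(1-\Delta^{1/k})\,Z(\alpha)\le\alpha_1\le Z(\alpha).$$
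\end{itemize}
\end{thmM}

\noindent The theorem of \cite{DFT} is (i) for $k=n$. The range of $k$ cannot be enlarged when $Z(\alpha)\ne0$, and $\Delta^{1/k}$ is the best possible bound for all $n$, $k$ and $\Delta$ (Remark \ref{sharp}).

The proof goes through a statement on currents. For closed positive $(1,1)$-currents, write $S\preceq T$ if there is a closed positive $(1,1)$-current $R$ such that $S+R$ is cohomologous to $T$ and more singular than $T$. For $1\le j<k$ and $0\le x\le1$ let
$$\Psi_{j,k}(x):=\binom kj\int_0^x(1-z^{1/j})^{k-j}\,dz,\quad\text{so that}\quad \Psi_{j,k}(s^j)=\sum_{i=j}^k\binom ki s^i(1-s)^{k-i}.$$

\begin{thmA}
Let $1\le j<k\le n$, and let $S\preceq T$ and $R_{j+1},\dots,R_n$ be closed positive $(1,1)$-currents on $X$. Set $m_i(S):=\int_X\langle S^i\wedge R_{i+1}\wedge\dots\wedge R_n\rangle$, and likewise for $T$. If $m_j(T)$ and $m_k(T)$ are positive, then
$$\frac{m_k(S)}{m_k(T)}\le\Psi_{j,k}\left(\frac{m_j(S)}{m_j(T)}\right).$$
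For all $j,k,n$ and every value in $[0,1]$ of the ratio on the right, there are examples with equality.
\end{thmA}

\noindent No assumption is made on the classes or on the singularities of the currents.

Some cases in top degree were known. For big and nef classes, (iii) and the case $(j,k)=(1,n)$ of Theorem A follow from the Diskant inequality of \cite{BFJ}, which holds on K\"ahler manifolds by Tosatti's proof of the transcendental Morse inequality \cite{Tos}. A counterpart for currents of positive Monge--Amp\`ere mass is \cite[Lemma 4.3]{DDL2}. For nef classes the Morse inequality also gives the case $(n-1,n)$, and the slope $\Psi_{j,n}'(0)=\binom nj$ is the constant in the reverse Khovanskii--Teissier inequality \cite{LX}.

In intermediate degree the closest work is that of Vu. He studied Lelong numbers of currents of full mass intersection in big classes \cite{Vu1}. In \cite[Section 3]{Vu2} he bounded the loss of mass in degree $j$ by the power $2^{-(k-j)}$ of the loss in degree $k$, when $R_{j+1}=\dots=R_k$ is cohomologous to $T$ and more singular than $T$. Theorem A gives the optimal exponent $1/(k-j+1)$. It also needs no relation between the $R_i$ and $T$, which is what lets us leave the big cone.

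To prove Theorem A we choose an extremal singularity type and represent it by an approximate subsolution of a mixed Hessian quotient equation. This is in the spirit of the work on minimal slopes in \cite{DMS,CLNQ}, whose results are not used here.

The paper is arranged as follows. Section 1 collects the known facts that we need. In Section 2 we deduce the Main Theorem from Theorem A and give the extremal examples. Section 3 constructs the flow that produces the subsolutions, and Section 4 proves Theorem A.

\section{Preliminaries}
All modifications below have a compact K\"ahler manifold as source.

\subsection{Non-pluripolar products}
The non-pluripolar product of \cite{BEGZ} is symmetric and multilinear, and puts no mass on pluripolar sets. In particular, mixed masses do not change if we pull back by a modification or add an effective divisor to a factor. The monotonicity theorem \cite{WN}, \cite[Theorem 1.1]{DDL1} gives
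\begin{equation}\label{mono}
\int_X\langle S_1\wedge\dots\wedge S_n\rangle\le\int_X\langle T_1\wedge\dots\wedge T_n\rangle\qquad\text{if }S_i\preceq T_i\text{ for all }i.
\end{equation}

Let $\xi$ be pseudoeffective and $\e>0$. By Demailly's regularization \cite{Dem}, the class $\xi+\e\{\omega\}$ contains a positive current with analytic singularities which is less singular than every positive current in $\xi$. We call it an \emph{$\e$-regularization} of $\xi$. On a suitable modification, its pull-back is the sum of an effective real divisor and a positive current with bounded potentials. The class of the latter is nef.

\subsection{Positive products and the divisorial Zariski decomposition}
For big classes, $\langle\xi_1\cdots\xi_i\rangle$ is the class of the non-pluripolar product of currents with minimal singularities. For pseudoeffective classes one adds $\e\{\omega\}$ to each factor and lets $\e\to0$. This product is homogeneous and nondecreasing in each factor \cite[Section 1]{BEGZ}. By \eqref{mono}, $\vol_i(\alpha)>0$ for all $i\le\nd(\alpha)$.

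If $\alpha$ is big, $N(\alpha)$ is the divisorial part of a current with minimal singularities in $\alpha$. In general $Z(\alpha)=\lim_{\e\to0}Z(\alpha+\e\{\omega\})$, and $\alpha$ is modified nef exactly when $Z(\alpha)=\alpha$ \cite[Section 3]{Bou}. One has $\langle\alpha\rangle=Z(\alpha)$. Hence $Z$ is nondecreasing and $\vol_1(\alpha)=\|Z(\alpha)\|$.

Two further results are used only for part (iii) of the Main Theorem.
\begin{itemize}
\item \emph{Hodge index theorem} \cite{DN}. Intersection with a product of $n-2$ nef classes defines a quadratic form on $H^{1,1}(X,\R)$ with at most one positive eigenvalue.
\item \emph{Duality} \cite[Corollary 1.2]{Tos}. A class $\xi$ is pseudoeffective if $\int_Y\pi^\star\xi\wedge\gamma_2\wedge\dots\wedge\gamma_n\ge0$ for all modifications $\pi:Y\to X$ and all K\"ahler forms $\gamma_i$ on $Y$.
\end{itemize}

\subsection{G\aa rding cones}\label{garding}
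Let $\omega_1,\dots,\omega_n$ be positive definite $(1,1)$-forms. For a real $(1,1)$-form $F$ and $0\le i\le n$ put
$$\Omega_i:=\omega_{i+1}\wedge\dots\wedge\omega_n,\qquad P_i(F):=F^i\wedge\Omega_i.$$
At each point $P_n$ is a determinant, and $iP_{i-1}$ is the derivative of $P_i$ in the direction $\omega_i$. So the $P_i$ are hyperbolic polynomials \cite{Gar}. For $i\ge1$, let $\Gamma_i$ be the component of $\{P_i>0\}$ containing the positive definite forms. The following facts are standard.
\begin{itemize}
\item[(G1)] The sets $\Gamma_n\subset\dots\subset\Gamma_1$ are open convex cones. If $F_1,\dots,F_i\in\overline\Gamma_i$, then $F_1\wedge\dots\wedge F_i\wedge\Omega_i\ge0$ \cite{Gar}. In particular $F_1\wedge\dots\wedge F_{i-1}\wedge\Omega_i$ is semipositive.
\item[(G2)] For $F'\in\Gamma_i$ the polynomial $t\mapsto P_i(F+tF')$ has only real roots. They are all negative if and only if $F\in\Gamma_i$. The multiplicity of the root $0$ does not depend on $F'$ \cite{Gar,Ren}.
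\item[(G3)] The quotient $q_i:=P_i/P_{i-1}$ is concave on $\Gamma_i$ \cite{BGLS}. It is minus the harmonic mean of the above roots for $F'=\omega_i$, so it tends to $0$ at $\partial\Gamma_i$.
\end{itemize}

For $0\le j<k\le n$ set
$$Q:=(P_k/P_j)^{1/(k-j)}=(q_{j+1}\cdots q_k)^{1/(k-j)}.$$
On $\Gamma_k$ this function is positive, concave and homogeneous of degree one, and it tends to $0$ at $\partial\Gamma_k$. If $\xi\ne0$ is semipositive, then $t\mapsto Q(F+t\xi)$ is concave, nondecreasing, real analytic and nonconstant. Hence $dQ_F(\xi)>0$. For $j\ge1$ this gives
\begin{equation}\label{ell}
kF^{k-1}\wedge\Omega_k\ge Q(F)^{k-j}\,jF^{j-1}\wedge\Omega_j\qquad(F\in\Gamma_k).
\end{equation}
The form $\omega_1$ enters only in $P_0$. By rescaling it we can make $P_0$ any volume form.

\section{Proof of the Main Theorem}
In this section we assume Theorem A. We first record its form for classes.

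\begin{pro}\label{classes}
Let $1\le j<k\le n$, and let $\beta\le\alpha$ and $\gamma_{j+1},\dots,\gamma_n$ be pseudoeffective classes. Put $V_i(\xi):=\langle\xi^i\cdot\gamma_{i+1}\cdots\gamma_n\rangle$. If $V_j(\alpha),V_k(\alpha)>0$, then
$$V_k(\beta)/V_k(\alpha)\le\Psi_{j,k}\big(V_j(\beta)/V_j(\alpha)\big).$$
\end{pro}

\begin{proof}
Add $\e\{\omega\}$ to all the classes, apply Theorem A to currents with minimal singularities, and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
We have $\alpha_1=Z(\alpha_1)\le Z(\alpha)$, and
$$1-\frac{\vol_1(\alpha_1)}{\vol_1(\alpha)}=\frac{\|Z(\alpha)-\alpha_1\|}{\|Z(\alpha)\|}.$$
This is (ii) for $k=1$. For $k\ge2$, apply Proposition \ref{classes} with $\gamma_i=\{\omega\}$ and $\Psi_{1,k}(x)=1-(1-x)^k$. A pseudoeffective class of mass zero vanishes, so $\Delta=0$ implies $\alpha_1=Z(\alpha)$.

For the converse we need $\vol_k(\alpha)\le\vol_k(Z(\alpha))$. Removing the divisorial part of a current with minimal singularities does not change its non-pluripolar products. Hence, for $\eta>0$ and $\e$ small enough,
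$$\vol_k(\alpha)\le\vol_k(\alpha+\e\{\omega\})\le\vol_k\big(Z(\alpha+\e\{\omega\})\big)\le\vol_k(Z(\alpha)+\eta\{\omega\}).$$
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of (iii)]
We may assume $n\ge2$. Put $\e_l=2^{-l}$. Let $T_l$ be an $\e_l$-regularization of $\alpha+\e_l\{\omega\}$, and let $S_l$ be an $\e_{l+1}$-regularization of $\alpha_1+\e_{l+1}\{\omega\}$. Then $T_{l+1}\preceq T_l$ and $S_{l+1}\preceq S_l\preceq T_l$, so all mixed masses of these currents are nonincreasing in $l$. Comparison with currents with minimal singularities \cite[Theorem 1.16]{BEGZ} shows that $\{\langle T_l^i\rangle\}\to\langle\alpha^i\rangle$ and $\{\langle S_l^i\rangle\}\to\langle\alpha_1^i\rangle$. Let $Y\to X$ be any modification. We omit pull-backs from the notation.

\emph{Step 1.} Let each of $\gamma_{k+1},\dots,\gamma_n$ be either $\omega$ or a K\"ahler form on $Y$, and put
$$c_a:=\lim_l\int_Y\langle S_l^a\wedge T_l^{k-a}\rangle\wedge\gamma_{k+1}\wedge\dots\wedge\gamma_n\qquad(0\le a\le k).$$
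We claim that $c_k/c_0$ is independent of the $\gamma_i$, and hence equal to $1-\Delta$. We may assume $k<n$. Any two allowed forms satisfy $\gamma\preceq C\gamma'$ for some $C$. By \eqref{mono}, $c_0>0$, the $c_a$ are nonincreasing in $a$, and their vanishing does not depend on the $\gamma_i$. So we may assume that all $c_a$ are positive.

Replace $\gamma_{k+1}$ by $\gamma_{k+1}'$, and call the new numbers $c_a'$. For $a<k$, consider the matrix of the pairing
$$(U,U')\mapsto\int_Y\langle U\wedge U'\wedge S_l^a\wedge T_l^{k-1-a}\rangle\wedge\gamma_{k+2}\wedge\dots\wedge\gamma_n$$
on the four currents $S_l,T_l,\gamma_{k+1},\gamma'_{k+1}$. Its entries are intersection numbers of nef classes on a higher model. So it has at most one positive eigenvalue, and so does its limit as $l\to\infty$. The upper left $2\times2$ block of the limit is zero, because $\vol_{k+1}(\alpha)=0$. If the off-diagonal block were invertible, the signature would be $(2,2)$. Thus $c_{a+1}/c_a=c'_{a+1}/c'_a$. Changing one form at a time proves the claim. For $Y=X$ it shows that $\Delta$ is independent of $\omega$.

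\emph{Step 2.} For K\"ahler forms $\gamma_2,\dots,\gamma_n$ on $Y$, write $T\cdot\gamma:=\int_Y\langle T\rangle\wedge\gamma_2\wedge\dots\wedge\gamma_n$. Put $s=1-\Delta^{1/k}$. Step 1, together with Theorem A for the pair $(1,k)$ if $k\ge2$, gives
$$\lim_lS_l\cdot\gamma\ge s\lim_lT_l\cdot\gamma .$$
Fix $t>0$. The masses $v_l=\int_X\langle(T_l+t\omega)^n\rangle$ decrease to some $v>0$. Apply Theorem A for the pair $(1,n)$ to $T_{l'}+t\omega\preceq T_l+t\omega$ and let $l'\to\infty$. We get
$$\lim_{l'}\,(T_{l'}+t\omega)\cdot\gamma\ge\rho_l\,(T_l+t\omega)\cdot\gamma,\qquad\rho_l:=1-(1-v/v_l)^{1/n}.$$
Therefore $(S_l+t\omega)\cdot\gamma\ge s\rho_l\,(T_l+t\omega)\cdot\gamma$ for every $Y$ and every $\gamma$.

On a model resolving $S_l$ and $T_l$, their non-pluripolar parts have bounded potentials, and so pull back to their non-pluripolar parts on every higher model. By duality, $\{\langle S_l+t\omega\rangle\}\ge s\rho_l\{\langle T_l+t\omega\rangle\}$ on this model. Push forward to $X$, let $l\to\infty$, and then let $t\to0$. This gives $\alpha_1\ge sZ(\alpha)$.
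\end{proof}

\begin{rem}\label{sharp}
Let $1\le j<k\le n$ and $s\in[0,1]$. Let $Y$ be the blow-up of $\PP^k$ along a linear $\PP^{j-1}$, with exceptional divisor $E$ and hyperplane class $H$. The class $F=H-E$ is pulled back from $\PP^{k-j}$, and $H^iF^{k-i}$ equals $1$ for $i\ge j$ and $0$ for $i<j$. Put $X=Y\times\PP^{n-k}$, and let $L$ be the hyperplane class of the second factor. Choose smooth semipositive forms
$$T\in H,\quad S\in sH+(1-s)F,\quad R_{j+1},\dots,R_k\in F,\quad R_{k+1},\dots,R_n\in L.$$
Then $S\preceq T$, $m_j(T)=m_k(T)=1$, $m_j(S)=s^j$ and $m_k(S)=\Psi_{j,k}(s^j)$. So equality holds in Theorem A.

Now take $j=1$, $\alpha=H$ and $\alpha_2=(1-s)E$. Then $\nd(\alpha)=k$ and $\Delta=(1-s)^k$. Intersecting with $F^{k-1}L^{n-k}$ shows that $\alpha_1-s'\alpha$ is not pseudoeffective for $s'>s$, so (iii) is optimal. For $\{\omega\}=F+L+tH$ one finds $\|\alpha-\alpha_1\|/\|\alpha\|=(1-s)(1+t)^{1-k}$. Letting $t\to0$ shows that (ii) is optimal. For $k=1$, (ii) is an identity.

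Finally, if $k>\nd(\alpha)$, then $\vol_k$ does not distinguish $Z(\alpha)/2$ from $Z(\alpha)$. If $\nd(\alpha)=0$, then $\alpha_1=Z(\alpha)=0$ and no criterion is needed.
\end{rem}

\section{A parabolic equation}
Fix $0\le j<k\le n$, smooth forms $\omega_1,\dots,\omega_n$ as in \S\ref{garding}, a K\"ahler form $A$ and $0<\delta\le1$. For $F\in\Gamma_k$, let $G(F)$ be the unique $g>0$ such that
$$F-\delta gA\in\Gamma_k\qquad\text{and}\qquad Q(F-\delta gA)=g.$$
The function $G$ is smooth and homogeneous of degree one. Its differential is $dQ/(1+\delta\,dQ(A))$, with $dQ$ taken at $F-\delta gA$. So $G$ is elliptic and its differential is bounded, which is the reason for using it in place of $Q$. By (G1), with $g=G(F)$,
\begin{equation}\label{GQ}
g^{k-j}P_j(F)\le P_k(F)\le g^{k-j}P_j(F)+k\delta g\,A\wedge F^{k-1}\wedge\Omega_k.
\end{equation}
For a form $B$ and a function $u$ we write $B_u:=B+dd^cu$.

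\begin{pro}\label{flow}
Let $B$ be a smooth real $(1,1)$-form and $v$ a smooth function with $B_v\in\Gamma_k$ everywhere. Let $H\in C^\infty(X\times\R)$ be nondecreasing in the second variable. Then
\begin{equation}\label{eqflow}
\dot u=\log G(B_u)-H(x,u),\qquad u|_{t=0}=v,
\end{equation}
has a smooth solution with $B_u\in\Gamma_k$ for all $t\ge0$.
\end{pro}

Differentiating in $t$ gives $\partial_t\dot u=\mathcal L\dot u-H_u\dot u$, where $\mathcal L$ is elliptic and has no term of order zero. So the maximum principle applies to $\dot u$.

We need two pointwise lemmas. We work on compact subsets of finitely many charts, and identify $(1,1)$-forms with Hermitian matrices and top degree forms with functions. Let $s_1\ge\dots\ge s_n$ be the absolute values of the eigenvalues of $F$, and put $\Pi_i=s_1\cdots s_i$, with $\Pi_0=1$. When the $\omega_i$ coincide, the first lemma is classical; see \cite{LT}.

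\begin{lem}\label{size}
There is $c>0$ such that $P_i(F)\ge c\,\Pi_i$ for all $0\le i<n$ and $F\in\Gamma_{i+1}$.
\end{lem}

\begin{proof}
The case $i=0$ is clear. Suppose that $P_i(F)/\Pi_i\to0$ along a sequence, normalized by $s_i=1$. Write $F=\sum b_l\xi_l$, with $|b_l|=s_l$ and $\xi_l$ orthonormal semipositive forms of rank one. Pass to a subsequence along which the base points and the $\xi_l$ converge, $s_1,\dots,s_m\to\infty$ for some $0\le m<i$, and the other $b_l$ converge. Let $V$ be the common kernel of the limits of $\xi_1,\dots,\xi_m$. Let $F'$ be the restriction to $V$ of the limit of $\sum_{l>m}b_l\xi_l$. Its rank is at least $i-m$.

The restrictions of $\omega_{m+1},\dots,\omega_n$ define polynomials $P^V_l(F)=F^l\wedge\Omega_{l+m}$ on $V$. Passing to the limit in $P_i(F)/(b_1\cdots b_m)$ gives $P^V_{i-m}(F')=0$. Apply (G1) to products containing $\xi_1\wedge\dots\wedge\xi_m$ and pass to the limit. This shows that $t\mapsto P^V_{i+1-m}(F'+t\omega_{i+1})$ has nonnegative coefficients. Its roots are real and its linear coefficient vanishes, so $0$ is at least a double root.

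If a polynomial has only real roots, a root of its derivative of multiplicity $r\ge2$ is a root of the polynomial of multiplicity $r+1$. Using this and (G2) $n-i-1$ times, we find that $0$ is a root of $P^V_{n-m}(F'+t\omega_n)$ of multiplicity at least $n-i+1$. So $F'$ has rank at most $i-m-1$, a contradiction.
\end{proof}

\begin{lem}\label{support}
There are $r,C>0$ with the following property. For every $x_0$ and every $F_0\in\Gamma_k$ at $x_0$, there is a smooth field $W(x)$ of linear functionals on $(1,1)$-forms, defined for $|x-x_0|<r$ and nonnegative on semipositive forms, such that
$$\|W\|_{C^2}\le C,\qquad G\le W\ \text{on }\Gamma_k\text{ at each such }x,\qquad W(x_0)F_0=G(F_0).$$
\end{lem}

\begin{proof}
Put $F=F_0/G(F_0)-\delta A(x_0)$, so that $F\in\Gamma_k$ and $P_k(F)=P_j(F)$. Below, $s_i$ and $\Pi_i$ refer to this matrix, and constants do not depend on $x_0$ or $F_0$. By Lemma \ref{size}, $\Pi_j\le C\Pi_k$. If $j\ge1$, it follows that $\Pi_{j-1}\le C\Pi_{k-1}$.

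For $i\le k$, the exterior power $(F+ts_kI)^i$ is a polynomial in $t$ with coefficients bounded by $C\Pi_i$. Hence
$$f(x,t):=\Pi_k^{-1}(P_k-P_j)(x,F+ts_kI)$$
has uniformly bounded derivatives of each order for $|t|\le1$. By concavity and homogeneity, $(dq_i)_F(I)\ge q_i(I)\ge c$. So at $x_0$
$$d(P_k-P_j)_F(I)=P_k(F)\sum_{i=j+1}^k\frac{(dq_i)_F(I)}{q_i(F)}\ge cP_{k-1}(F)\ge c\,\Pi_{k-1},$$
which means $\partial_tf(x_0,0)\ge c$. On a ball of uniform radius, the implicit function theorem gives a function $t(x)$, bounded in $C^2$, with $t(x_0)=0$, $f(x,t(x))=0$ and $\partial_tf(x,t(x))\ge c$.

Put $F(x)=F+t(x)s_kI$. The function $P_j(x,F(x))/\Pi_j$ is bounded in $C^2$ and is at least $c$ at $x_0$. So it is bounded below on a smaller ball of uniform radius. There $P_k(x,F(x))=P_j(x,F(x))>0$, and by continuity $F(x)\in\Gamma_k$ and $Q(F(x))=1$.

The functional $V(x):=\Pi_{k-1}^{-1}\,d(P_k-P_j)_{F(x)}$ is bounded in $C^2$. It is a positive multiple of $dQ_{F(x)}$, and $V(x)I=\partial_tf\ge c$. Set
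$$D(x):=V(x)\big(F(x)+\delta A\big)=(k-j)\frac{P_j(x,F(x))}{\Pi_{k-1}}+\delta\,V(x)A .$$
With $D_0=\Pi_j/\Pi_{k-1}+\delta$, we have $D\ge cD_0$ and $\|D\|_{C^2}\le CD_0$. Hence $W:=V/D$ satisfies $\|W\|_{C^2}\le C/\delta$.

If $F'\in\Gamma_k$ at $x$, then $Q(F'/G(F')-\delta A)=1$. By concavity of $Q$,
$$V(x)\big(F'/G(F')-\delta A\big)\ge V(x)F(x).$$
This says that $W(x)F'\ge G(F')$. Equality holds for $x=x_0$ and $F'=F_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
We follow the Bernstein method for degenerate equations, as in \cite{OR,Kry}. The equation is parabolic, so a solution exists on a maximal interval $[0,t_*)$. Suppose $t_*<\infty$. By the maximum principle $\dot u$ is bounded, and therefore so are $u$ and $\log G(B_u)$. Subscripts will denote real covariant derivatives for the metric $A$ in an orthonormal frame.

Fix $(x_0,t_0)$ and let $g_0=G(B_u)(x_0,t_0)$. Use Lemma \ref{support} and the inequality $\log G\le\log g_0-1+G/g_0$. For $|x-x_0|<r$ and all $t$, we get
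\begin{equation}\label{bell}
\dot u\le a^{il}(x)u_{il}+b(x)-H(x,u),\qquad\text{with equality at }(x_0,t_0).
\end{equation}
Here $a$ is symmetric and semipositive, and $a,b$ are bounded in $C^2$ independently of $(x_0,t_0)$.

A nonnegative function bounded in $C^2$ on a fixed ball satisfies $|\nabla f|^2\le Cf$ at the centre. In a frame diagonalizing $a(x_0)$, this gives $|\nabla a^{il}|^2\le C(a^{ii}+a^{ll})$ for each $i,l$. We obtain Oleinik's inequality: at $x_0$, for every symmetric tensor $N$,
\begin{equation}\label{ole}
|\nabla a^{il}\,N_{il}|\le C\,(a^{il}N_{im}N_{lm})^{1/2}.
\end{equation}

Suppose that $|\nabla u|^2(\cdot,t_0)$ is maximal at $x_0$. Then $a^{il}u_mu_{mil}\le-J$, where $J=a^{il}u_{im}u_{lm}$. The two sides of \eqref{bell} have the same spatial gradient at $(x_0,t_0)$. Commuting derivatives and using \eqref{ole}, we find
$$u_m\dot u_m\le-J+C|\nabla u|\sqrt J+C(1+|\nabla u|^2)\le C(1+|\nabla u|^2).$$
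So $\nabla u$ is bounded on $[0,t_*)$.

Next let $\Lambda(t)\ge0$ be the maximum over $X$ of the largest eigenvalue of $\nabla^2u$. Since $P_1(B_u)>0$, we have $|\nabla^2u|\le C(1+\Lambda)$. Suppose that $\Lambda(t_0)=u_{ee}(x_0,t_0)$ with $|e|=1$. Given vectors $\xi,\zeta$ at $x_0$, transport $e$ and $\zeta$ in parallel along the geodesic $s\mapsto\exp(s\xi)$. The function
$$s\mapsto\Lambda|e+s\zeta|^2-\nabla^2u(e+s\zeta,e+s\zeta)$$
is nonnegative and vanishes at $0$. Its second derivative there gives $u_{ee\xi\xi}\le-4u_{e\zeta\xi}+C(1+\Lambda)|\zeta|^2$. Minimize in $\zeta$ and sum over the eigenvectors $\xi$ of $a$, with the eigenvalues as weights:
$$a^{il}u_{eeil}\le-\frac{cJ'}{1+\Lambda},\qquad J':=a^{il}u_{emi}u_{eml}.$$
Now differentiate \eqref{bell} twice in the direction $e$, commute derivatives, and apply \eqref{ole} to $N_{il}=u_{ile}$. This yields
$$\dot u_{ee}\le-\frac{cJ'}{1+\Lambda}+C\sqrt{J'}+C(1+\Lambda)\le C(1+\Lambda).$$
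So $\nabla^2u$ is bounded on $[0,t_*)$.

As $Q\ge G\ge c$, the form $B_u$ stays in a compact subset of the bundle of cones $\Gamma_k$. Thus the matrices $a(x_0)$ are uniformly positive definite, and so are the $a(x)$ on balls of a smaller uniform radius. By \eqref{bell}, $u$ locally solves a uniformly parabolic Bellman equation
$$\dot u=\inf_{(a,b)}\,(a^{il}u_{il}+b)-H(x,u)$$
with coefficients bounded in $C^2$. The parabolic Evans--Krylov theorem \cite{Kry} bounds $\nabla^2u$ and $\dot u$ in a H\"older norm, and Schauder estimates bound all higher derivatives. The solution therefore extends beyond $t_*$, a contradiction.
\end{proof}

\section{Comparison of non-pluripolar masses}
We now prove Theorem A. Write $\Psi=\Psi_{j,k}$. Fix a smooth convex nondecreasing function $\chi$ which is constant on $(-\infty,-1]$ and satisfies $\chi(t)=t$ for $t\ge0$.

\subsection{Reduction to sequences of smooth forms}

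\begin{lem}\label{reduction}
It is enough to prove Theorem A under the following assumption. There are a K\"ahler form $\theta$ and a constant $c>0$ such that, for each integer $p\ge1$, one has smooth functions $\Phi\le\phi\le0$ and K\"ahler forms $A,B,\omega_1,\dots,\omega_n$, in classes independent of $p$, for which
$$\kappa:=\theta+dd^c\Phi\qquad\text{and}\qquad E:=A-B+dd^c\phi$$
satisfy:
\begin{itemize}
\item[(a)] $c\theta\le\kappa$, $A+B\le\kappa$, $\omega_i\le\kappa$, and $A,B,\omega_i\ge c\kappa$;
\item[(b)] $-\kappa\le E\le\kappa$, and $E\ge0$ on $\{\Phi>-p\}$;
\item[(c)] for $i=j,k$,
$$\lim_{\e\to0}\lim_{p}\int_Xe^{\e\Phi}P_i(A)=m_i(T)=1,\qquad\lim_{\e\to0}\lim_{p}\int_Xe^{\e\Phi}P_i(B)=m_i(S).$$
\end{itemize}
\end{lem}

\begin{proof}
By multilinearity, the masses vary continuously when small multiples of a fixed closed positive current are added to the factors. We may therefore make such perturbations.

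Let $R$ be as in the definition of $S\preceq T$. Take $\e$-regularizations of $\{S\}$, $\{R\}$, $\{R_i\}$ and $\{T+2\e\omega\}$. Resolve them by a modification $\pi$, and let $D_S,D_R,D_i,D_T$ be their divisorial parts. The sum of the first two regularizations lies in $\{T+2\e\omega\}$, so $D:=D_S+D_R-D_T$ is effective. Replace $S,R,R_i,T$ by the positive currents
\begin{gather*}
\pi^\star(S+\e\omega)-[D_S],\qquad\pi^\star(R+2\e\omega)-[D_R],\\
\pi^\star(R_i+\e\omega)-[D_i],\qquad\pi^\star(T+3\e\omega)-[D_T],
\end{gather*}
which have nef classes. After adding small K\"ahler forms and renaming, we may assume that $S,R,R_i,T$ have K\"ahler classes, and that $S+R+[D]$ is cohomologous to $T$ and more singular than $T$.

Write $S=\theta_S+dd^c\f_S$ with $\theta_S$ K\"ahler, and similarly for $R,R_i,T$. Write $[D]=\theta_T-\theta_S-\theta_R+dd^c\psi$. Normalize the potentials so that all are at most $-1$ and $\f_S+\f_R+\psi\le\f_T-1$. By \cite{BK}, each $\f_\bullet$ is the decreasing limit of smooth $\theta_\bullet$-psh functions $\f_{\bullet,p}\le0$. Denote the corresponding forms by $S_p,R_p,R_{i,p},T_p$. The smooth functions $\psi_p=\chi(\psi+p)-p$ decrease to $\psi$ and are $N\omega$-psh for a fixed $N$. By Dini's lemma, after passing to a subsequence in $\f_{S,p},\f_{R,p},\psi_p$, we have
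$$\phi:=\f_{S,p}+\f_{R,p}+\psi_p-\f_{T,p}\le0.$$
Put $\Phi=\psi_p+\sum\f_{\bullet,p}$ and $\theta=(N+1)\omega+\sum\theta_\bullet$. For a small $\eta>0$ set
$$A=T_p+\eta\kappa,\quad B=S_p+\eta\kappa,\quad\omega_i=R_{i,p}+\eta\kappa\ \ (i>j),\quad\omega_i=\kappa\ \ (i\le j).$$
Accordingly, add $\eta(\theta+dd^c\Phi_\infty)$ to $T,S,R_i$, where $\Phi_\infty=\lim_p\Phi$. On $\{\Phi>-p\}$ we have $\psi_p=\psi$, and so $E=R_p\ge0$.

For $L>0$, the bounded quasi-psh weights $(e^{\e\Phi}-e^{-\e L})_+$ decrease with $p$, and they vanish wherever one of the potentials is at most $-L$. In an integral against such a weight we can therefore truncate all potentials at $-L-1$ and use the monotone convergence theorem of \cite{BT}. Letting $L\to\infty$, we get
$$\lim_p\int_Xe^{\e\Phi}P_i(A)=\int_Xe^{\e\Phi_\infty}\langle T^i\wedge R_{i+1}\wedge\dots\wedge R_n\rangle,$$
and the same for $B$ and $S$. As $\e\to0$, these numbers tend to $m_i(T)$ and $m_i(S)$.

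Multiply $S,T,A,B,\phi$ by one constant, and $R_k,\omega_k$ by another, so that $m_j(T)=m_k(T)=1$. Finally multiply $\theta$ and $\Phi$ by a large constant. Then (a)--(c) hold.
\end{proof}

From now on we are in this situation. The index $p$ is omitted, and constants do not depend on $p$. The symbol $\lim_p$ denotes the limit along a fixed free ultrafilter.

\subsection{Masses of sequences}
Let $\cH$ be the set of sequences $u=(u_p)$ of smooth functions $u\le0$ with $B_u\in\Gamma_k$. For $u\in\cH$ put $h=u+\Phi$, so that $\kappa_u=\theta+dd^ch\ge A+B_u$. By (a) and (G1),
\begin{equation}\label{dom}
\kappa_u-c\kappa\in\overline\Gamma_k,\qquad\kappa^{n-1}\le C\kappa_u^{i-1}\wedge\Omega_i\quad(1\le i\le k).
\end{equation}
For a sequence $\mu$ of signed measures of bounded total variation, define
$$\M_u[\mu]:=\lim_{\e\to0}\lim_p\int_Xe^{\e h}\mu.$$
The outer limit exists by monotonicity, applied to the positive and negative parts of $\mu$. The functional $\M_u$ is linear and positive. It gives no weight to the sets $\{\Phi\le-p\}$, and
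\begin{equation}\label{tight}
\lim_{\eta\to0}\M_u\big[(1-e^{\eta h})|\mu|\big]=0.
\end{equation}
Set $r_i(u):=\M_u[P_i(B_u)]$ for $i=j,k$. Since $r_i(0)=m_i(S)$, it suffices to show that $r_k(u)\le\Psi(r_j(u))$ for all $u\in\cH$.

Let $1\le i\le k$ and $\Theta=F_1\wedge\dots\wedge F_{i-1}\wedge\Omega_i$, where the $F_l\in\overline\Gamma_i$ are closed. The form
$$dd^ce^{\e h}+\e\theta=\e e^{\e h}\kappa_u+\e(1-e^{\e h})\theta+\e^2e^{\e h}dh\wedge d^ch$$
lies in $\overline\Gamma_k$. Hence Stokes' theorem gives, for smooth $f$,
\begin{equation}\label{stokes}
\Big|\int_Xe^{\e h}dd^cf\wedge\Theta\Big|\le2\e\sup|f|\int_X\theta\wedge\Theta.
\end{equation}
In particular, $\M_u[F_1\wedge\dots\wedge F_i\wedge\Omega_i]$ does not change when the factors, taken in fixed classes, are modified within $\overline\Gamma_i$ by uniformly bounded potentials.

Let $\bar f$ be the mean of $f$ with respect to $\theta^n$, and put
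$$D_{u,i}(f):=\int_Xdf\wedge d^cf\wedge\kappa_u^{i-1}\wedge\Omega_i.$$
Suppose that $|f|\le K$, and that $F$ and $\delta F+dd^cf$ lie in $\overline\Gamma_i$ for a closed form $F$. Integrating by parts against $K-f$ gives
\begin{equation}\label{dir}
D_{u,i}(f)\le2K\delta\int_XF\wedge\kappa_u^{i-1}\wedge\Omega_i.
\end{equation}

\begin{lem}\label{poincare}
Let $u\in\cH$ and $1\le i\le k$. Let $f$ be smooth functions depending on $p$ and on a parameter $\delta>0$, with $|f|\le C$ and $D_{u,i}(f)\le C\delta$. Then $\M_u[\,|f-\bar f|\,P_i(\kappa_u)]\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
We may assume $\bar f=0$. Let $0<\eta\le1$, and let $\Theta$ be a closed semipositive $(n-1,n-1)$-form. By Stokes and Cauchy--Schwarz,
\begin{align*}
\int_Xf^2e^{\eta h}(\kappa_u-\theta)\wedge\Theta&=-\int_Xe^{\eta h}(2f\,df+\eta f^2dh)\wedge d^ch\wedge\Theta\\
&\le\eta^{-1}\int_Xdf\wedge d^cf\wedge\Theta.
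\end{align*}
Apply this to the forms $\Theta=\kappa_u^l\wedge\theta^{i-1-l}\wedge\Omega_i$. Then apply it, with $u$ replaced by $0$, to the forms $\Theta=\kappa^l\wedge\theta^{n-1-l}$. By \eqref{dom}, all these forms are at most $C\kappa_u^{i-1}\wedge\Omega_i$. Moreover $e^{\eta h}P_i(\theta)\le Ce^{\eta\Phi}\kappa^n$. Summing, we obtain
$$\int_Xf^2e^{\eta h}P_i(\kappa_u)\le C\int_Xf^2\theta^n+C\eta^{-1}D_{u,i}(f)\le C\delta/\eta,$$
where the last step is the Poincar\'e inequality for $\theta$. Let $\delta\to0$, and then let $\eta\to0$ using \eqref{tight}.
\end{proof}

For $u\in\cH$, $0\le t\le1$ and $i=j,k$, put
$$A(t):=(1-t)A+tB_u,\qquad M_i(t):=\M_u[P_i(A(t))].$$
The $M_i$ are polynomials, with $M_i(0)\le1$ and $M_i(1)=r_i(u)$.

\begin{lem}\label{BM}
The function $M_j^{1/j}$ is concave on $[0,1]$. If $r_k(u)>0$, then $M_j(0)=1$.
\end{lem}

\begin{proof}
Fix $t_0,t_1\in(0,1)$ and put $F=A(t_0)$, $F'=A(t_1)$. We use Section 3 for the pair $(0,j)$, with $\omega_1$ rescaled so that $P_0=P_j(F')$. For some $c'>0$, the forms $F-c'A$, $F-c'F'$ and $F'-c'F$ lie in $\overline\Gamma_j$. Hence $|\log G(F)|\le K$, with $K$ independent of $p$ and $\delta$.

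Solve $\dot w=\log G(F_w)-\delta w$ starting from $w=0$. At time $t$, the maximum principle gives $|\dot w|\le Ke^{-\delta t}$, and so $|\delta w|\le K$. Stop at a time when $|\dot w|\le\delta$. Put $f=\delta w$ and $g=G(F_w)=e^{f+\dot w}$.

By \eqref{dir} and Lemma \ref{poincare}, the bounded numbers $c_\delta=\lim_pe^{\bar f}$ satisfy $\M_u[\,|g-c_\delta|P_j(F')]\to0$ as $\delta\to0$. For fixed $\delta$ the function $w$ is bounded uniformly in $p$. So \eqref{stokes}, \eqref{GQ} and the concavity of $P_j^{1/j}$ give
\begin{align*}
M_j(t_0)&=\M_u[P_j(F_w)]=c_\delta^{\,j}M_j(t_1)+o(1),\\
2^jM_j\big(\tfrac{t_0+t_1}2\big)&=\M_u[P_j(F_w+F')]\ge(1+c_\delta)^jM_j(t_1)+o(1).
\end{align*}
Letting $\delta\to0$ proves midpoint concavity of $M_j^{1/j}$, and hence concavity.

For the second assertion take $f=e^{\delta u}$. Then $\delta B+dd^cf\in\overline\Gamma_k$, so $D_{0,j}(f)\le CD_{u,k}(f)\le C\delta$ by \eqref{dom} and \eqref{dir}. By \eqref{tight}, $\M_u[(1-f)P_k(\kappa_u)]\to0$, whereas $\M_u[P_k(\kappa_u)]\ge r_k(u)>0$. Lemma \ref{poincare} then forces $\lim_p\bar f\to1$ as $\delta\to0$. The same lemma for the sequence $0\in\cH$, together with (c), gives
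$$M_j(0)\ge\M_0[fP_j(A)]\longrightarrow\M_0[P_j(A)]=1.\qedhere$$
\end{proof}

\subsection{Subsolutions}
Fix $\lambda>0$ and put $\tau=\lambda^{k-j}$. From here on $Q$ and $G$ refer to the pair $(j,k)$. For $u\in\cH$ put $z=u+\phi$, so that $h\le z\le0$ and $dd^cz=B_u-A+E$. For $0<\eta\le1$ define
$$\mu_\eta(u):=e^{\eta z}(\kappa+dz\wedge d^cz)\wedge\kappa_u^{j-1}\wedge\Omega_j.$$
We call $u$ a \emph{$\lambda$-subsolution} if
$$\lim_p\int_X\big(\lambda-Q(B_u)\big)_+\,\mu_\eta(u)=0\qquad\text{for every }\eta\in(0,1].$$
By (a) and (b), for $\sigma>0$ we have
\begin{equation}\label{Y}
Y_\sigma:=3\kappa+dd^c(e^{\sigma z}/\sigma)\ge e^{\sigma z}(\kappa_u+\sigma\,dz\wedge d^cz).
\end{equation}

\begin{pro}\label{sub}
For every $u\in\cH$ we have $r_j(u),r_k(u)\le1$. If $u$ is a $\lambda$-subsolution and $r_k(u)>0$, then
$$r_k(u)\le\Psi(r_j(u))+|\Psi'(r_j(u))-\tau|.$$
\end{pro}

\begin{proof}
Put $\Theta_i=iA(t)^{i-1}\wedge\Omega_i$, so that $M_i'(t)=\M_u[(B_u-A)\wedge\Theta_i]$. Let $\Theta$ be a linear combination of $\Theta_j$ and $\Theta_k$ with constant coefficients, and wedge it with the identity
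$$e^{\eta z}(B_u-A)=dd^c(e^{\eta z}/\eta)-e^{\eta z}(E+\eta\,dz\wedge d^cz).$$
For fixed $\eta$, each term has bounded total variation by \eqref{Y}. By \eqref{stokes}, $\M_u$ vanishes on the first term on the right. Using \eqref{tight}, we get
\begin{equation}\label{flux}
\M_u[(B_u-A)\wedge\Theta]=-\lim_{\eta\to0}\M_u\big[e^{\eta z}(E+\eta\,dz\wedge d^cz)\wedge\Theta\big].
\end{equation}
Recall that $E\ge0$ outside a set to which $\M_u$ gives no weight. So the choice $\Theta=\Theta_i$ shows that $M_i'\le0$, and hence $r_i(u)\le1$.

Now let $u$ be a $\lambda$-subsolution. Since $Q(A(t))\ge tQ(B_u)$, inequality \eqref{ell} gives
$$\Theta_k-\tau t^{k-j}\Theta_j\ge-C\big(\lambda-Q(B_u)\big)_+\,\kappa_u^{j-1}\wedge\Omega_j.$$
Inserting this in \eqref{flux}, we obtain $M_k'(t)\le\tau t^{k-j}M_j'(t)$.

Write $x=r_j(u)=s^j$ and $\ell(t)=(1-t+ts)^j$. By Lemma \ref{BM}, $M_j\ge\ell$, with equality at $t=1$. An integration by parts therefore gives
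$$1-r_k(u)\ge-\tau\int_0^1t^{k-j}M_j'\,dt\ge\tau I,\qquad I:=-\int_0^1t^{k-j}\ell'\,dt\in[0,1].$$
On the other hand $\Psi'(\ell(t))=t^{k-j}\Psi'(x)$ and $\Psi(1)=1$, so $1-\Psi(x)=\Psi'(x)I$. Thus $r_k(u)\le\Psi(x)+(\Psi'(x)-\tau)I$.
\end{proof}

\begin{pro}\label{improve}
Let $v\in\cH$ satisfy $B_v-c_0\kappa\in\Gamma_k$ for some $c_0>0$ independent of $p$. Then there is a $\lambda$-subsolution $u\in\cH$ with
$$r_k(u)-\tau r_j(u)\ge r_k(v)-\tau r_j(v).$$
\end{pro}

\begin{proof}
\emph{Step 1: the flow.} Let $\rho$ be smooth and nondecreasing, with $\rho=0$ on $(-\infty,-1]$ and $\rho(0)=1$. For each $p$ and each integer $q\ge1$, solve \eqref{eqflow} starting from $v$, with $\delta=1/q$ and
$$H(x,u)=\log\lambda+\rho\big(u-v(x)\big)\log\big(1+G(B_v)(x)/\lambda\big).$$
Since $A\le\kappa$ and $Q(\kappa)\ge1$, we have $G(B_v)\ge c_0/2$. So at time zero $\dot u=-\log(1+\lambda/G(B_v))$ lies in $[-C,0]$, with $C$ independent of $p$ and $q$. By the maximum principle $-C\le\dot u\le0$ at all times. As $Q(B_u)\ge G(B_u)\ge\lambda e^{\dot u}$, we have
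\begin{equation}\label{lower}
\big(\lambda-Q(B_u)\big)_+\le\lambda|\dot u|.
\end{equation}
On $\{u\le v-1\}$ we have $G(B_u)\le\lambda$, so \eqref{GQ} gives
\begin{equation}\label{upper}
P_k(B_u)-\tau P_j(B_u)\le\frac{k\lambda}q\,A\wedge B_u^{k-1}\wedge\Omega_k\qquad\text{on }\{u\le v-1\}.
\end{equation}

\emph{Step 2: choice of a time.} Let $\sigma=1/((j+1)q)$, and consider the energy
$$\mathcal E:=\frac1{j+1}\sum_{l=0}^j\int_X\frac{e^{\sigma z}}\sigma\,Y_\sigma^l\wedge(3\kappa)^{j-l}\wedge\Omega_j.$$
It lies in $[0,C/\sigma]$. Its time derivative is $\int_X\dot u\,e^{\sigma z}P_j(Y_\sigma)$. By \eqref{Y} and \eqref{dom}, $e^{\sigma z}P_j(Y_\sigma)\ge C^{-1}\sigma\mu_{1/q}(u)$. Hence
$$\int_0^\infty\!\!\int_X|\dot u|\,\mu_{1/q}(u)\,dt\le Cq^2.$$
Stop the flow at a time $t\le Cq^3$ at which the inner integral is at most $1/q$. The resulting function satisfies $v-Cq^3\le u\le v$.

\emph{Step 3: choice of $q$.} Put $N_i(u,\e):=\int_Xe^{\e(u+\Phi)}P_i(B_u)$. By \eqref{stokes}, for $u',u''\in\cH$,
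\begin{equation}\label{lip}
|N_i(u',\e)-N_i(u'',\e)|\le C\e\sup|u'-u''|.
\end{equation}
Let $\e_q=q^{-4}$. Choose $q=q(p)$ tending to infinity along the ultrafilter so slowly that $\lim_pN_i(v,\e_q)=r_i(v)$ for $i=j,k$. Step 2 now defines a sequence $u\in\cH$. It is a $\lambda$-subsolution by \eqref{lower}, because $\mu_\eta\le\mu_{1/q}$ for $\eta\ge1/q$. By \eqref{lip},
\begin{equation}\label{deep}
\lim_pN_i(u,\e_q)=r_i(v)\qquad(i=j,k).
\end{equation}

\emph{Step 4: comparison of the masses.} The function $w=v-1+\chi(u-v+1)$ equals $u$ on $\{u>v-1\}$ and satisfies $v-2\le w\le v$. It belongs to $\cH$, since $B_w\ge\chi'B_u+(1-\chi')B_v$. Fix $\e>0$. When $\e_q<\e$, integrate $P_k(B_u)-\tau P_j(B_u)$ against the weight $e^{\e_qh}-e^{\e h}\in[0,1]$. Use \eqref{upper} on $\{u\le v-1\}$, and the upper bound $P_k(B_w)$ on the complement. With \eqref{lip}, this gives
\begin{align*}
(N_k-\tau N_j)(u,\e_q)-(N_k-\tau N_j)(u,\e)&\le C/q+N_k(w,\e_q)-N_k(w,\e)\\
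&\le C/q+C\e+N_k(v,\e_q)-N_k(v,\e).
\end{align*}
Take $\lim_p$ and then let $\e\to0$. The right side tends to $0$. By \eqref{deep}, the left side tends to $r_k(v)-\tau r_j(v)-r_k(u)+\tau r_j(u)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathcal R\subset[0,1]^2$ be the closure of the set of pairs $(r_j(v),r_k(v))$ with $v\in\cH$. For $v\in\cH$ and $0<s<1$, the sequence $(1-s)v$ satisfies the hypothesis of Proposition \ref{improve}, and $\M_{(1-s)v}=\M_v$. Letting $s\to0$, we see that such sequences give a dense subset of $\mathcal R$.

Let $(x,y)\in\mathcal R$ maximize $y-\Psi(x)$, and suppose that $y>\Psi(x)$. Then $y>0$ and $x<1$, so $\tau:=\Psi'(x)>0$. Put $\lambda=\tau^{1/(k-j)}$. By Proposition \ref{improve} and compactness, there are $\lambda$-subsolutions $u^{(l)}$ whose pairs converge to a point $(x',y')\in\mathcal R$ with
$$y'-\tau x'\ge y-\tau x.$$
By maximality, $y'-\Psi(x')\le y-\Psi(x)$. Together these inequalities give $\Psi(x')\ge\Psi(x)+\Psi'(x)(x'-x)$. Since $\Psi$ is strictly concave, $x'=x$, and then $y'=y$.

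Thus $r_k(u^{(l)})>0$ for large $l$, and Proposition \ref{sub} gives in the limit
$$y\le\Psi(x)+|\Psi'(x)-\tau|=\Psi(x),$$
a contradiction. Hence $r_k(u)\le\Psi(r_j(u))$ for all $u\in\cH$. The choice $u=0$ is the inequality of Theorem A, and the examples with equality are those of Remark \ref{sharp}.
\end{proof}

\end{document}
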